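\documentclass{amsart}

\usepackage{amssymb, mathtools, tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the $e$-positivity of hats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hat is a cycle with pendant paths at two adjacent vertices.
Wang and Zhou proved that hats are $e$-positive.
We give a short proof, directly from the definition of the chromatic
symmetric function. The main point is that, once the ends of an edge
are colored, a cycle through that edge behaves as a positive combination
of cliques. The same computation gives a neat positive $e_I$-expansion for
hats, recovers the formulas of Wang and Zhou for hats, tadpoles, generalized
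bulls and barbells, and reproves a theorem of Tom and Vailaya on chains of
cycles and cliques.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Stanley \cite{Sta95} attached to each graph $G$ its
\emph{chromatic symmetric function}
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ ranges over the proper colorings of $G$ by positive integers.
One calls $G$ \emph{$e$-positive} if $X_G$ is a nonnegative combination of
products of elementary symmetric functions.
Stanley showed that paths and cycles have this property.
Gebhard and Sagan \cite{GS01} showed it for chains of cliques, and
Hikita \cite{Hik24} for all unit interval graphs, which settled the conjecture
of Stanley and Stembridge \cite{SS93}.
Vailaya \cite{Vai26} has since extended Hikita's theorem to proper circular
arc graphs.

Let $m\ge2$, $a,b\ge0$ and $n=a+m+b$.
The \emph{hat} $H_{a,m,b}$ consists of a path $v_1\dotsm v_n$ and one further
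edge $v_{a+1}v_{a+m}$; see Figure~\ref{fig:hat}.
If $m\ge4$ and $a+b\ge1$, then it has an induced claw, so it belongs to none
of the classes above. Wang and Zhou \cite[Theorem~3.9]{WZ25} proved the following.

\begin{theorem}[Wang and Zhou]\label{thm:main}
The hat $H_{a,m,b}$ is $e$-positive for all $m\ge2$ and $a,b\ge0$.
\end{theorem}

Their proof combines the triple-deletion property of Orellana and
Scott \cite{OS14}, Zheng's formula for spiders \cite{Zhe22} and a formula
for tadpoles into a signed sum over pairs of compositions.
The negative terms are then removed by a bijection and a telescoping argument
with several cases. The outcome is a positive \emph{$e_I$-expansion}, that is,
an expansion with nonnegative coefficients indexed by compositions
\cite[Theorem~3.10]{WZ25}.

Tom and Vailaya \cite{TV26} proved a more general theorem, on chains of cycles
and cliques joined at adjacent vertices. They start from Tom's signed
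expansion by forest triples \cite{Tom25}, and construct sign-reversing
involutions for cycles and for cycles with a tree attached.
In \cite{TV25} they allowed unit interval graphs in such chains, by relating
forest triples to Hikita's tableaux.

In this paper we prove Theorem~\ref{thm:main} with none of these tools.
We fix the colors of $v_{a+1}$ and $v_{a+m}$, after which the rest of the hat
falls into three paths that are colored independently.
\begin{description}
\item[Step 1]
Replace each of the three paths by a combination of cliques with
$e$-positive coefficients (Lemma~\ref{lem:path}).
\item[Step 2]
Sum over the two fixed colors, one after the other, using two explicit
positive identities (Lemma~\ref{lem:clique}).
\end{description}
The whole proof consists of these two lemmas and the few lines of
\S\ref{sec:hat}.

Several ingredients have antecedents.
The first formula of Lemma~\ref{lem:path} is classical; see Carlitz, Scoville
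and Vaughan \cite{CSV76} and Stanley \cite[Proposition~5.3]{Sta95}.
The idea of tracking positivity at a distinguished vertex is due to Gebhard
and Sagan \cite{GS01}.
Loehr and Warrington \cite{LW22} studied colorings with a prescribed color at
a root. Elementary symmetric functions with one variable deleted were used for
such colorings by Vailaya \cite{Vai26} and by Wang and Wang \cite{WW26}.
The first identity of Lemma~\ref{lem:clique} is the two-clique case of Tom's
formula for chains of cliques \cite{Tom25}, and the second is a counterpart
of the step in \cite{GS01,Tom25} that appends a clique.
Our contribution is the passage from cycles to cliques, together with direct
proofs of these identities.

The two lemmas are proved in \S\ref{sec:pre}.
In \S\ref{sec:formulas} we deduce Theorem~\ref{thm:main}, and then use the same
lemmas to obtain a positive $e_I$-expansion for hats and to treat tadpoles,
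generalized bulls, chains and barbells.
Since $e_I$-expansions are not unique, we also derive the particular expansion
of \cite{WZ25} from ours, in Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:pre}

\subsection{Compositions and symmetric functions}

We write $I=i_1\dotsm i_s\vDash n$ for a composition of size $|I|=n$, and put
$i_{-1}=i_s$ and $e_I=e_{i_1}\dotsm e_{i_s}$.
The only composition of $0$ is the empty one.
All computations take place among formal power series in $x_1,x_2,\dots$.
For distinct colors $i$ and $j$, let $e_k^{(i)}$ and $e_k^{(ij)}$ be obtained
from $e_k$ by setting $x_i=0$ and $x_i=x_j=0$, respectively.
Functions with a negative subscript are zero. Then
\begin{equation}\label{basic}
e_k=e_k^{(j)}+x_je_{k-1}^{(j)}
\quad\text{and}\quad
\sum_j x_je_{k-1}^{(j)}=ke_k.
\end{equation}
Let $f_0=1$ and $f_n=\sum_{I\vDash n}(i_1-1)\dotsm(i_{-1}-1)\,e_I$ for $n\ge1$.
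These functions are $e$-positive, and the geometric series gives
\begin{equation}\label{def:f}
\sum_{n\ge0}f_n=\frac{1}{\sum_{k\ge0}(1-k)e_k}.
\end{equation}

\subsection{Paths in terms of cliques}

A \emph{Smirnov word} is a word of colors in which adjacent letters differ,
in other words, a proper coloring of a path.
The \emph{weight} of a word or a coloring is the product of the variables of
its colors, and the weight of a set of them is the sum of their weights.
Let $W_n$ be the weight of the Smirnov words of length $n$.
Let $W_n(i)$ be the weight of those that do not start with $i$, and
$W_n(i,j)$ the weight of those that neither start with $i$ nor end with $j$.
All three equal $1$ for $n=0$.

\begin{lemma}\label{lem:path}
For $n\ge0$ and $i\ne j$,
\[
W_n=\sum_{k=0}^n f_{n-k}\,e_k,\qquad
W_n(i)=\sum_{k=0}^n f_{n-k}\,e_k^{(i)},\qquad
W_n(i,j)=\sum_{k=0}^n f_{n-k}\,e_k^{(ij)}.
\]
\end{lemma}

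\begin{proof}
Omit the subscript $n$ to indicate the sum over all $n\ge0$.
The words that start with $i$ have weight $x_iW(i)$, as one sees by deleting
the first letter.
Since $i\ne j$, the words that end with $j$ and do not start with $i$ likewise
have weight $x_jW(i,j)$. Hence
\[
W=(1+x_i)W(i)=(1+x_i)(1+x_j)W(i,j).
\]
Define $g$ by $W=g\prod_h(1+x_h)=g\sum_ke_k$.
Then $W(i)=g\sum_ke_k^{(i)}$ and $W(i,j)=g\sum_ke_k^{(ij)}$.
Only the empty word has no first letter, so \eqref{basic} gives
\[
1=W-\sum_ix_iW(i)=g\sum_k(1-k)e_k.
\]
Thus $g=\sum_nf_n$ by \eqref{def:f}, and it remains to take the terms of
degree $n$.
\end{proof}

Note that $k!\,e_k^{(ij)}$ is the weight of the colorings of a $k$-clique that
avoid the colors $i$ and $j$. This explains the wording of Step~1.

\subsection{Summing over one color}

For $p,r\ge0$ and a color $j$, define
\[
S(p,r)=\sum_i x_i\,e_p^{(i)}e_r^{(i)}
\quad\text{and}\quad
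T_j(p,r)=\sum_{i\ne j}x_i\,e_p^{(i)}e_r^{(ij)}.
\]

\begin{lemma}\label{lem:clique}
Let $s=p+r+1$. Then
\begin{align}
\label{S}
S(p,r)&=\sum_{k=0}^p(s-2k)\,e_ke_{s-k},\\
\label{T}
T_j(p,r)&=\sum_{k=0}^p
\Bigl((r+1-k)\,e_ke_{s-k}^{(j)}+(p-k)\,e_{s-k}e_k^{(j)}\Bigr).
\end{align}
Both sums may be stopped at $k=\min(p,r)$, and then all coefficients are
nonnegative.
\end{lemma}

\begin{proof}
Let $A$ and $B$ range over the sets of $p$ and of $r+1$ colors respectively,
and write $x_A=\prod_{i\in A}x_i$. By definition,
\[
S(p,r)=\sum_{A,B}|B\setminus A|\,x_Ax_B
\quad\text{and}\quad
S(p-1,r+1)=\sum_{A,B}|A\setminus B|\,x_Ax_B,
\]
where $S(-1,\cdot)=0$.
The difference is $(r+1-p)e_pe_{r+1}=(s-2p)e_pe_{s-p}$.
This proves \eqref{S} by induction on $p$.

Write $y_k=e_k^{(j)}$.
Substitute $e_p^{(i)}=e_p^{(ij)}+x_je_{p-1}^{(ij)}$ in the definition of $T_j$,
and apply \eqref{S} in the variables other than $x_j$. We get
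\[
T_j(p,r)=\sum_{k=0}^p(s-2k)\,y_ky_{s-k}
+x_j\sum_{k=0}^{p-1}(s-1-2k)\,y_ky_{s-1-k}.
\]
Substituting $e_k=y_k+x_jy_{k-1}$ in the right side of \eqref{T} gives the same
result, because $(r+1-k)+(p-k)=s-2k$ and $(r-k)+(p-k)=s-1-2k$.

Finally, in both sums, replacing $k$ by $s-k$ negates the summand and preserves
the range $r<k\le p$. So this range contributes zero.
\end{proof}

\section{Positivity and neat formulas}\label{sec:formulas}

\subsection{Hats}\label{sec:hat}

\begin{figure}[ht]
\begin{tikzpicture}[dot/.style={circle, fill, inner sep=1.3pt}]
\foreach \x in {0,2,3,4,6,7,8,10} \node[dot] at (\x,0) {};
\draw (2,0)--(4,0) (6,0)--(8,0);
\draw[dashed] (0,0)--(2,0) (4,0)--(6,0) (8,0)--(10,0);
\draw (3,0) to[bend left=45] (7,0);
\node[below=3pt] at (3,0) {$i$};
\node[below=3pt] at (7,0) {$j$};
\node[below=3pt] at (1,0) {$W_a(i)$};
\node[below=3pt] at (5,0) {$W_{m-2}(i,j)$};
\node[below=3pt] at (9,0) {$W_b(j)$};
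\end{tikzpicture}
\caption{The hat $H_{a,m,b}$, with $v_{a+1}$ colored $i$ and $v_{a+m}$
colored $j$.}
\label{fig:hat}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Classify the proper colorings by the colors $i\ne j$ of $v_{a+1}$ and $v_{a+m}$.
By Lemma~\ref{lem:path},
\begin{align}
\label{X:hat}
X_{H_{a,m,b}}
&=\sum_{i\ne j}x_ix_j\,W_a(i)\,W_{m-2}(i,j)\,W_b(j)\\
\notag
&=\sum_{p,q,r\ge0}f_{a-p}\,f_{b-q}\,f_{m-2-r}\sum_jx_j\,e_q^{(j)}\,T_j(p,r).
\end{align}
By Lemma~\ref{lem:clique}, $T_j(p,r)$ is a combination of products
$e_ke_l^{(j)}$ with nonnegative coefficients that do not depend on $j$.
The sum over $j$ is therefore a nonnegative combination of products
$e_kS(q,l)$, and these are $e$-positive by the same lemma.
Since every $f_k$ is $e$-positive, so is $X_{H_{a,m,b}}$.
\end{proof}

\subsection{A neat formula for hats}

We now carry out the sums in \eqref{X:hat}.
For a nonempty composition $I$, let $w_I=i_1(i_2-1)\dotsm(i_{-1}-1)$.
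Lemma~\ref{lem:path} and \eqref{def:f} give
\begin{equation}\label{X:path}
W_n=\sum_{t\ge1}t\,e_tf_{n-t}=\sum_{I\vDash n}w_Ie_I
\quad\text{for $n\ge1$},
\end{equation}
which is the path formula of Shareshian and Wachs \cite{SW16}.
As in \cite{WZ25}, for $0\le c\le|K|$ let $c+\Theta_K^+(c)$ be the least size
at least $c$ of a prefix of $K$, and let $c-\Theta_K^-(c)$ be the greatest size
at most $c$ of a prefix of $K$. The empty prefix is allowed.
We write $z_+=\max(z,0)$, and $\delta$ is the Kronecker delta.

\begin{theorem}[Hats]\label{thm:hat}
Let $m\ge2$, $a,b\ge0$ and $n=a+m+b$.
Put $d_K=\Theta_K^-(a+b+1)$ and $s_K=\Theta_K^+(a+b+1)$. Then
\begin{align*}
X_{H_{a,m,b}}
&=\sum_{K\vDash n}\bigl(\Theta_K^+(b+1)-a\bigr)_+\,w_Ke_K
+\sum_{\substack{IJ\vDash n\\ 1\le|I|\le a}}
\bigl(\Theta_J^+(b+1)+|I|-a-1\bigr)_+\,w_Iw_Je_{IJ}\\
&\qquad
+\sum_{\substack{K\vDash n\\ 1\le d_K\le a}}\frac{d_K}{d_K+s_K-1}\,w_Ke_K.
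\end{align*}
\end{theorem}

\begin{proof}
Call the shortest prefix of size at least $b+1$ the \emph{head} of a
composition. For $\theta\ge0$, let $L_\theta$ be the sum of $w_Ie_I$ over the
possible heads of size $b+1+\theta$, namely over all $I\vDash b+1+\theta$ with
$i_{-1}>\theta$. Then
\begin{equation}\label{head}
L_\theta f_v=\sum_{J\vDash b+1+\theta+v,\ \Theta_J^+(b+1)=\theta}w_Je_J.
\end{equation}
Multiply \eqref{S} by $f_{b-p}$ and \eqref{T} by $f_{a-p}$, put $p=k+d$, and sum
over $k$ and $d$. Lemma~\ref{lem:path} and the identity
$\sum_kf_{u-k}(1-k)e_k=\delta_{u0}$ give
\begin{align}
\label{lollipop}
\sum_ix_iW_b(i)\,e_\theta^{(i)}
&=\sum_{d=0}^b\bigl((\theta+d)W_{b-d}+\delta_{db}\bigr)e_{\theta+d+1}
=L_\theta,\\
\label{tail}
\sum_{i\ne j}x_iW_a(i)\,e_r^{(ij)}
&=\sum_{d=0}^a\Bigl((rW_{a-d}+\delta_{da})\,e_{r+d+1}^{(j)}
+d\,e_{r+d+1}W_{a-d}(j)\Bigr).
\end{align}
Now multiply \eqref{tail} by $f_{m-2-r}\,x_jW_b(j)$ and sum over $j$ and $r$.
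Since $\sum_jx_jW_b(j)W_u(j)=W_{b+1+u}$, we obtain from \eqref{X:hat} and
\eqref{lollipop} that
\begin{equation}\label{X:hat2}
X_{H_{a,m,b}}
=\sum_{r=0}^{m-2}\sum_{d=0}^af_{m-2-r}
\Bigl((rW_{a-d}+\delta_{da})L_{r+d+1}+d\,e_{r+d+1}W_{a+b+1-d}\Bigr).
\end{equation}

Expand the right side by \eqref{X:path} and \eqref{head}.
The terms containing $L_{r+d+1}$ give the first sum of the theorem when $d=a$,
and the second sum, with $|I|=a-d$, when $d<a$.
The remaining terms with $d\ge1$ are indexed by the compositions $K=I\,t\,M$
with $I\vDash a+b+1-d$, $t=r+d+1$ and $M\vDash m-2-r$.
Such a composition has $d_K=d$ and $s_K=r+1$, and it contributes
$d\,w_Ke_K/(t-1)$. This is the third sum.
\end{proof}

For example, the three sums for $H_{1,4,1}$ give
\[
X_{H_{1,4,1}}
=(18e_6+12e_{51}+4e_{42}+2e_{321})+(10e_{51}+6e_{411})+(2e_{42}+2e_{222}).
\]
We remark that \eqref{lollipop} is Tom's formula for lollipops, in the form
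stated in \cite[Theorem~3.6]{WZ25}.
The factor that multiplies $f_{m-2-r}$ in \eqref{X:hat2} is $X_G/r!$, where $G$
is the complete graph $K_{r+2}$ with two pendant paths.
Qi, Tang and Wang \cite{QTW24} expanded these functions by the composition
method.

\subsection{Tadpoles and generalized bulls}

Hats with $a=0$ are called \emph{tadpoles}, and hats with $m=3$ are called
\emph{generalized bulls}.
We recover \cite[Theorems~3.3 and~3.11]{WZ25}.

\begin{corollary}[Wang and Zhou]
Write $\Theta_I=\Theta_I^+(b+1)$, and let $n$ be the order of the graph in
question. Then $X_{H_{0,m,b}}=\sum_{I\vDash n}\Theta_Iw_Ie_I$, and
\[
X_{H_{a,3,b}}
=\sum_{\substack{I\vDash n,\ i_{-1}\ge3\\ \Theta_I\le1}}
\frac{i_{-1}-2}{i_{-1}-1}\,w_Ie_I
+\sum_{\substack{I\vDash n\\ \Theta_I\ge2}}2w_Ie_I
+\sum_{\substack{J\vDash n-1\\ \Theta_J\ge2}}w_Je_{J1}.
\]
\end{corollary}

\begin{proof}
For $a=0$, the last two sums in Theorem~\ref{thm:hat} are empty.
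For $m=3$, only $r=1$ contributes to \eqref{X:hat2}, because $f_1=0$.
Use \eqref{head} to write $W_{a+b+1-d}=\sum_\theta L_\theta f_{a-d-\theta}$,
and put $t=d+2$ and $N=a+2-\theta$.
The factor multiplying $L_\theta$ in \eqref{X:hat2} is then
$\sum_{t\ge3}(t-2)e_tf_{N-t}$ for $\theta\le1$.
For $2\le\theta\le a+2$ it is
\[
\delta_{N0}+W_N+\sum_{t\ge3}(t-2)e_tf_{N-t}=2f_N+e_1f_{N-1},
\]
by \eqref{X:path} and $f_N=\delta_{N0}+\sum_{t\ge1}(t-1)e_tf_{N-t}$.
The formula now follows from \eqref{head}.
\end{proof}

\subsection{Chains and barbells}

The argument of \S\ref{sec:hat} can be iterated. This gives the $e$-positivity
of the chains of \cite{TV26}, which include all hats.

\begin{theorem}[Tom and Vailaya]
For $1\le k\le s$, let $G_k$ be a cycle or a complete graph, with a chosen edge
$u_kv_k$. The graph $G$ formed from their disjoint union by identifying $v_k$
with $u_{k+1}$ for all $k<s$ is $e$-positive.
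\end{theorem}

\begin{proof}
Let $x_jY_k(j)$ be the weight of the proper colorings of $G_1\cup\dots\cup G_k$
in which $v_k$ has color $j$, and let $Y_0(j)=1$. Then
\[
Y_k(j)=\sum_{i\ne j}x_i\,Y_{k-1}(i)\,Z_k(i,j),
\]
where $Z_k(i,j)=W_{m-2}(i,j)$ if $G_k$ is an $m$-cycle, and
$Z_k(i,j)=r!\,e_r^{(ij)}$ if $G_k=K_{r+2}$.
By Lemmas~\ref{lem:path} and~\ref{lem:clique} and induction on $k$, each
$Y_k(j)$ is a combination of the functions $e_l^{(j)}$ whose coefficients are
$e$-positive and independent of $j$.
Hence $X_G=\sum_jx_jY_s(j)$ is $e$-positive by \eqref{basic}.
\end{proof}

For $a\ge1$ and $b,c\ge0$, the \emph{barbell} $B_{a,b,c}$ consists of the
cliques $K_a$ and $K_{c+1}$ joined by a path with $b$ edges.
It has $n=a+b+c$ vertices. We recover \cite[Theorem~3.7]{WZ25}.

\begin{corollary}[Wang and Zhou]
We have
\[
\frac{X_{B_{a,b,c}}}{(a-1)!\,c!}
=\sum_{\substack{I\vDash n,\ i_{-1}\ge a\\ i_1>c}}w_Ie_I
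+\sum_{\substack{I\vDash n,\ i_{-1}\ge a\\ i_1\le c<i_2}}
(i_2-i_1)\prod_{h\ge3}(i_h-1)\,e_I.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:clique}, $T_j(p,0)=e_{p+1}^{(j)}+p\,e_{p+1}e_0^{(j)}$.
Start from $e_{a-1}^{(i)}$, apply this identity once for each edge of the path,
and then attach the second clique. The left side becomes
\[
\sum_{M\vDash a+b,\ m_{-1}\ge a}S(m_1-1,c)\prod_{h\ge2}(m_h-1)e_{m_h}.
\]
Expand $S(m_1-1,c)$ by \eqref{S}, with $0\le k\le\min(m_1-1,c)$.
Replace the first part of $M$ by $m_1+c$ if $k=0$, and by the two parts $k$ and
$m_1+c-k$ otherwise. This matches the pairs $(M,k)$ bijectively with the terms
on the right side.
\end{proof}

\appendix
\section{The expansion of Wang and Zhou}\label{sec:appendix}

Write a composition $J$ of size at least $b+1$ as $J_1J_2$, where $J_1$ is its
head, and put $N_K=\Theta_K^+(b+1)-\Theta_K^+(b+m)$.
The expansion in \cite[Theorem~3.10]{WZ25} is
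\begin{equation}\label{WZ}
X_{H_{a,m,b}}
=\sum_{\substack{K\vDash n\\ N_K\le-1}}
\frac{-N_K\,w_Ke_K}{\Theta_K^+(b+m)+\Theta_K^-(b+m-1)}
+\sum_{\substack{K\vDash n\\ N_K\ge1}}N_Kw_Ke_K
+\sum_{(I,J)}(m-1-|I|)\,w_Iw_Je_{IJ},
\end{equation}
where the last sum is over $IJ\vDash n$ with $1\le|I|\le m-2$ and
$i_1+|J_2|\le a$.
In \cite{WZ25} this index set is given in three pieces.
For $i_1\ne1$ and $|J_1|<b+m$, it is required there that $J_2$ be smaller than
the largest suffix of $J_1\overline IJ_2$ of size at most $a$, where
$\overline I$ is the reversal of $I$. This says that $i_1+|J_2|\le a$.
For $i_1\ne1$ and $|J_1|\ge b+m$ the inequality is automatic, and for $i_1=1$ it
is the condition stated there.

\begin{proof}[Proof of \eqref{WZ}]
A \emph{marking} of $K\vDash n$ is a factorization $K=K_1M\,t\,R$, where $K_1$
is the head and $t$ is a single part.
Put $y=m-1-|M|$ and $\omega=w_{K_1MR}\,e_K$, so that $w_Ke_K=(t-1)\omega$.
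Call the marking \emph{late} if $|K_1M|\ge b+m$, that is, if $t+|R|\le a$.
Otherwise call it \emph{early}; then $y\ge1$.
Let $\Sigma$ be the first sum in Theorem~\ref{thm:hat}. We claim that
\begin{equation}\label{marked}
X_{H_{a,m,b}}=\Sigma+\sum_{y\ge1}(t-y)_+\,\omega
+\sum_{\text{late},\ y\ge1}t(y-1)\,\omega,
\end{equation}
where the sums run over markings.
Indeed, in \eqref{X:hat2} expand $f_{m-2-r}$ over compositions $M$, so that
$y=r+1$.
In the terms $d\,e_{r+d+1}W_{a+b+1-d}$, take $t=r+d+1$ and
$K_1R\vDash a+b+1-d$.
In the terms $rW_{a-d}L_{r+d+1}$ with $d<a$, take $K_1$ from $L_{r+d+1}$ and
$tR$ from $W_{a-d}$. The other terms add up to $\Sigma$.

Next we write the three sums in \eqref{WZ} as sums over markings.
If $K_1M_0$ is the shortest prefix of $K$ of size at least $b+m$, then
$N_K=m-1-|M_0|$.
When $N_K<0$, marking the last part of $M_0$ gives an early marking with
$t-y=-N_K$, and the denominator in \eqref{WZ} equals $t-1$.
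Every early marking with $t>y$ arises in this way, because it has
$|K_1M|+t>b+m$. So the first sum is $\sum_{\text{early}}(t-y)_+\,\omega$.

Along the late markings of a fixed $K$, read from left to right, the value $y$
starts at $N_K$ and drops by $t$ at each step, until it reaches
$\Theta_K^+(b+1)-a$ after the last one.
By telescoping, the second sum is
\[
\Sigma+\sum_{\text{late}}(t-1)\bigl(y_+-(y-t)_+\bigr)\,\omega.
\]
Taking $I=t\overline M$ and $J=K_1R$ shows that the third sum is
$\sum_{\text{late}}t\,(y-t)_+\,\omega$.
Thus a late marking has total coefficient $(t-1)y_++(y-t)_+$ in \eqref{WZ}.
This is $0$ for $y\le0$ and $(t-y)_++t(y-1)$ for $y\ge1$, in agreement with
\eqref{marked}.
\end{proof}

\end{document}
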